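\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{ml}{Main Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title[Fixed points of central commutators]{Fixed points of central commutators\\ in continuous group actions on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let an amenable group $G$ act on the plane by orientation preserving homeomorphisms, and let $c\in[G,G]$ be central in $G$. We prove that $c$ has a fixed point in every nonempty compact invariant set. On the $2$-sphere the same is true of $c^2$. For any finitely generated group acting on the sphere, a central distorted element has a power which fixes all minimal sets pointwise. No differentiability is assumed.
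\end{abstract}

\maketitle

\section{Introduction}

The fixed point theorems of Lima \cite{li} and Plante \cite{pl}, for connected abelian and nilpotent Lie groups acting on surfaces, rely on the description of recurrence given by Poincar\'e--Bendixson theory. For discrete groups generated by diffeomorphisms $C^1$-close to the identity, Bonatti \cite{bo} and Druck, Fang and Firmo \cite{dff} found a substitute, in the form of polygonal curves drawn along recurrent orbits. The closeness hypothesis was removed by Handel \cite{ha}, by Franks, Handel and Parwani \cite{fhp}, and by Rib\'on \cite{ri}.

For $C^1$ actions far from the identity, recurrence is controlled by a theorem of Franks and Handel \cite{fh} (see also Conejeros \cite{co}). It says that a distorted $C^1$ diffeomorphism of $S^2$ with at least three periodic points has a power which fixes the support of every invariant probability measure. They deduced that a nilpotent group of $C^1$ diffeomorphisms of $S^2$ which preserves a measure of full support has an abelian subgroup of index at most two.

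In \cite{dff} it was asked whether the fixed point theory of nilpotent groups extends to homeomorphisms. The Franks--Handel theorem does not. Calegari found a continuous action of the Heisenberg group on $S^2$ in which the center is generated by an irrational rotation \cite[Example 1.13]{fh}. Moreover, by a theorem of Calegari and Freedman \cite{cf}, every homeomorphism of $S^2$ is distorted in some finitely generated group of homeomorphisms. We show here that for central elements the conclusion does survive on the minimal sets of the whole group.

\medskip

All homeomorphisms in this paper preserve orientation, and all actions are by such homeomorphisms. A \emph{minimal set} of an action is a nonempty \emph{compact} invariant set which contains no smaller one. An element $c$ of a finitely generated group is \emph{distorted} if $|c^n|/n\to0$, where $|\cdot|$ is the word length; we allow $c$ to have finite order. If $c$ is central, its fixed point set $\Fix(c)$ is invariant. Hence $c$ has a fixed point in every nonempty compact invariant set if and only if it fixes every minimal set pointwise.

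\medskip

We can now state our two theorems.

\begin{thm}\label{main}
Let $G$ be an amenable group, for instance a nilpotent or solvable one, and let $c\in[G,G]$ be central in $G$.
\begin{itemize}
\item[(1)] In any action of $G$ on $\R^2$, the element $c$ has a fixed point in every nonempty compact invariant set.
\item[(2)] In any action of $G$ on $S^2$, the element $c^2$ has a fixed point in every nonempty compact invariant set.
\end{itemize}
\end{thm}

Statement (1) characterizes the central elements which lie in $[G,G]$. Indeed, any element outside $[G,G]$ is nontrivial in some action by rotations about the origin. The square in (2) is needed, as the dihedral subgroup of order $8$ of $SO(3)$ shows.

Without amenability we obtain periodic points.

\begin{thm}\label{dist}
Let a finitely generated group $G$ act on $S^2$, and let $c\in G$ be central and distorted. Then there is an integer $p\geq1$ such that $c^p$ fixes every minimal set pointwise. It can be chosen so that $c$ has order exactly $p$ on every minimal set, apart from at most two on which $c$ is the identity.
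\end{thm}

For nilpotent groups, Theorem \ref{main} has the following consequences.

\begin{corol}\label{nil}
Let $G$ be a nilpotent group of homeomorphisms of $\R^2$ or $S^2$. Suppose that the union of its minimal sets is dense, or merely that $G$ acts faithfully on this union. Then $G$ is abelian in the case of the plane, and has an abelian subgroup of index at most two in the case of the sphere.
\end{corol}

\begin{corol}\label{two}
Let a nilpotent group $G$ act on $\R^2$, and let $K$ be a minimal set. If $G$ has nilpotency class two, or if $K$ is connected, then $[G,G]$ fixes $K$ pointwise.
\end{corol}

The connected case is a short deduction from a theorem of Koropecki and Passeggi \cite{kp}. There is also an application to lattices.

\begin{corol}\label{lat}
Let $\Gamma$ be a subgroup of finite index of $SL(n,\Z)$, $n\geq3$, acting on $S^2$. If the action is distal on a closed invariant set $X$, then $\Gamma$ acts on $X$ through a finite group.
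\end{corol}

The proofs use Nielsen classes relative to an invariant compact set, as in \cite{ha,fhp,ri}. In \cite{fh,fhp,ri} differentiability serves to put a map in Thurston normal form relative to an infinite set, and a homeomorphism need not admit such a form. We use instead the \emph{poles} of a map, which are the Nielsen classes with nonzero rotation number at infinity. A map which is fixed point free on a suitable continuum or Cantor set has at least two poles. For continua this idea goes back to Cartwright and Littlewood \cite{cl}, and we follow Matsumoto and Nakayama \cite{mn}. For Cantor sets we close up orbits, attach handles and apply Nielsen's theorem on closed surfaces. If $c$ had infinite order on a minimal set, the poles of its powers would form compact invariant sets with different periods, and distortion forbids this.

\medskip

Our results stop short of a complete description of the nilpotent case. We have not been able to prove Corollary \ref{two} for disconnected minimal sets of groups of class at least three. Nor do we treat the existence of global fixed points.

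\medskip

We end this section with two examples concerning the hypotheses. Centrality cannot be dropped from Theorem \ref{dist}. Indeed, an irrational rotation of the circle is distorted in a finitely generated group of circle homeomorphisms \cite{cf}, and the suspended action on $S^2$ has the equator as a minimal set. Both theorems also fail on the torus. For irrational $\alpha$, the maps $(x,y)\mapsto(x+y,y)$ and $(x,y)\mapsto(x,y+\alpha)$ generate a minimal action of the Heisenberg group whose center has no periodic point.

\section{An algebraic proposition}

We collect here the group theory we need. The arguments are standard.

\begin{prop}\label{alg}
Let $c$ be a central element of a finitely generated group $G$.
\begin{itemize}
\item[(1)] Suppose $c$ is distorted, and let $G_1$ be a subgroup of finite index containing $c^k$. Then $c^k$ is distorted in $G_1$, and every homomorphism $G_1\to\R/\Z$ sends $c^k$ to an element of finite order.
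\item[(2)] If $G$ is amenable and $c\in[G,G]$, then $c$ is distorted.
\item[(3)] If $c\in[G,G]$ and $G_0$ has index at most two in $G$, then $c^2\in[G_0,G_0]$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The inclusion $G_1\subset G$ is a quasi-isometry, so $c^k$ is distorted in $G_1$. Its image in the finitely generated abelian group $G_1/[G_1,G_1]$ is then distorted, and therefore has finite order.

(2) Put $\tau=\lim|c^n|/n$. Let $\LIM$ be a Banach limit which extends Ces\`aro convergence, and set
$$\varphi(h)=\LIM_{n}\big(|hc^n|-|c^n|\big).$$
Then $|\varphi(gh)-\varphi(h)|\leq|g|$. Since $c$ is central,
$$\varphi(ch)-\varphi(h)=\LIM_n\big(|hc^{n+1}|-|hc^n|\big)=\tau .$$
Let $\psi(g)$ be the value of a left invariant mean on the bounded function $h\mapsto\varphi(gh)-\varphi(h)$. By invariance of the mean, $\psi:G\to\R$ is a homomorphism. Hence $\tau=\psi(c)=0$.

(3) Suppose the index is two, so that $c\in[G,G]\subset G_0$. The transfer $G\to G_0/[G_0,G_0]$ sends the central element $c$ to the class of $c^2$, and it vanishes on $[G,G]$.
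\end{proof}

\section{Invariance and periodicity}

The first result of this section says that, on compact invariant sets of periodic points, a central distorted element has the periods of a rotation. The proof uses a braid cocycle of the kind considered by Gambaudo and Ghys \cite{gg}. Compactness makes the cocycle bounded, so no derivative is needed.

\begin{prop}\label{per}
Let a finitely generated group $G$ act on $S^2$, and let $c$ be central and distorted. Let $X_1,\dots,X_r$ be disjoint compact invariant sets, each containing a periodic point of $c$, and let $p_i$ be the least period which occurs in $X_i$. Then those $p_i$ which exceed $1$ are all equal. If some $p_i$ exceeds $1$, then at most two of the $p_i$ are equal to $1$.
\end{prop}

\begin{proof}
We replace $X_i$ by the compact invariant set $X_i\cap\Fix(c^{p_i})$, all of whose points have period $p_i$. Let $N=p_1+\dots+p_r$. There is nothing to prove if $N\leq3$, so assume $N\geq4$.

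For $x=(x_1,\dots,x_r)$ in $X=X_1\times\dots\times X_r$, let $z(x)$ be the ordered configuration of the $N$ distinct points $c^j(x_i)$, $0\leq j<p_i$. The map $z$ is continuous, and it is equivariant because $c$ is central. Fix $a\in X$ and let $Z$ be the set underlying $z(a)$. The map $h\mapsto h(z(a))$, from homeomorphisms of $S^2$ to configurations, has local sections. As $X$ is compact, we can choose homeomorphisms $h_x$ with $h_x(z(a))=z(x)$ and $h_a=\mathrm{Id}$, all lying in one compact set of homeomorphisms. Let $\beta(g,x)$ be the class of $h_{gx}^{-1}\,g\,h_x$ in the mapping class group of $(S^2,Z)$. Then
$$\beta(gg',x)=\beta(g,g'x)\,\beta(g',x).$$
Isotopy classes are open, so for fixed $g$ the function $\beta(g,\cdot)$ takes finitely many values. Applying this to the generators, we get a constant $C$ such that $|\beta(g,x)|\leq C|g|$ for all $g$ and $x$.

Let $q=p_1\cdots p_r$. Since $c^q$ fixes $a$, we have
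$$|\beta(c^q,a)^n|=|\beta(c^{qn},a)|\leq C|c^{qn}|=o(n).$$
In a mapping class group of finite type, distorted elements have finite order \cite{flm}. Thus the mapping class of $c$ relative to $Z$ has finite order. By the theorems of Nielsen and Ker\'ekj\'art\'o it is represented by a homeomorphism conjugate to a rotation (see \cite[Chapter 7]{fm}). This homeomorphism permutes $Z$ as $c$ does. A nontrivial rotation of finite order has two fixed points, and all its other orbits have the same length. This proves the proposition.
\end{proof}

Next we reduce the study of minimal sets to the connected case and the totally disconnected case. Recall the following facts about a connected open set $V\subset S^2$. Each component $Q$ of $S^2-V$ is a continuum which does not separate $S^2$, and $\partial Q$ is a connected subset of $\partial V$. Collapsing every such $Q$ to a point gives the end compactification $\widehat V$, which is again a $2$-sphere. We also use the Cartwright--Littlewood theorem \cite{cl}: a homeomorphism of $S^2$ has a fixed point in every invariant continuum which does not separate $S^2$.

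\begin{prop}\label{red}
Let $G$ act on $S^2$, let $K$ be a minimal set, and let $f$ be a central element with no fixed point in $K$. One of the following holds.
\begin{itemize}
\item[(A)] $\Fix(f)$ meets at least two components of $S^2-K$. Then $K$ has finitely many components, each of them $f$-invariant. Moreover, to each ordered pair of distinct components $V,V'$ of $S^2-K$ meeting $\Fix(f)$ there corresponds, $G$-equivariantly, a component $C(V,V')$ of $K$.
\item[(B)] $\Fix(f)$ lies in a single component $W$ of $S^2-K$. Then $G$ acts on the sphere $\widehat W$, and $E=\widehat W-W$ is a minimal set in which $f$ has no fixed point. The set $E$ is finite or is a Cantor set.
\end{itemize}
\end{prop}

\begin{proof}
The set $\Fix(f)$ is compact and $G$-invariant, and it is nonempty by the Lefschetz theorem. So it meets finitely many components of $S^2-K$. These are $f$-invariant, and $G$ permutes them.

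Suppose $V\neq V'$ are two of them. The component of $S^2-V$ which contains $V'$ is $f$-invariant. Its boundary is a nonempty connected subset of $K$, and so it lies in an $f$-invariant component $C(V,V')$ of $K$. The union of the finitely many sets $C(V,V')$ is compact and $G$-invariant, hence equal to $K$. This gives (A).

Suppose there is only one such component $W$. It is $G$-invariant, so $G$ acts on $\widehat W$. By the Cartwright--Littlewood theorem, no component of $S^2-W$ is $f$-invariant. Each of these components meets $K$, so $E$ is an equivariant image of $K$ and is minimal. Finally, $E$ is totally disconnected, and an infinite minimal set has no isolated point.
\end{proof}

\section{Poles}

In this section $K\subset S^2$ is a continuum other than a point, or a Cantor set, or a finite set with at least three points. For each component $V$ of $S^2-K$ we compactify the universal cover $\widetilde V$ by a \emph{circle at infinity}, as follows.

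If $K$ is a continuum, then $\widetilde V=V$ and we use the circle of prime ends. If $K$ is finite, we use a complete hyperbolic metric of finite area on $V=S^2-K$. If $K$ is a Cantor set, we use a hyperbolic metric obtained by gluing pairs of pants whose boundary geodesics have length $1$.

In all cases, a lift to these covers of a homeomorphism of $(S^2,K)$ extends to a homeomorphism of the closed disks. For the Cantor set this is \cite[Theorem 3.1]{cc}, which applies to every complete hyperbolic surface without embedded half planes. In the two hyperbolic cases, a lift $\tilde f$ sends the attracting fixed point of a hyperbolic covering translation $t$ to that of $\tilde ft\tilde f^{-1}$. These points are dense in the circle. Consequently the action at infinity is unchanged by an isotopy relative to $K$, and up to conjugacy it does not depend on the choice of metric.

Let $f$ be a homeomorphism of $S^2$ which preserves $K$ and has no fixed point in $K$. Two fixed points are in the same \emph{Nielsen class} if they are joined by a path $\alpha$ in $S^2-K$ which is homotopic to $f(\alpha)$ in $S^2-K$, relative to the endpoints. Equivalently, the classes are the projections of the nonempty fixed point sets, in the open disks $\widetilde V$, of the lifts of $f$. Two lifts give the same class if and only if they are conjugate by a covering translation. The classes are open and closed in $\Fix(f)$. So they are compact and finite in number, and their fixed point indices add up to $2$.

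For $y\in\Fix(f)$, let $\rho(f,y)\in\R/\Z$ be the rotation number at infinity of a lift of $f$ which fixes a point over $y$. The function $\rho(f,\cdot)$ is constant on each Nielsen class. If $g$ preserves $K$ and commutes with $f$, then $g$ permutes the classes and
\begin{equation}\label{e1}
\rho(f,g(y))=\rho(f,y).
\end{equation}
If $f^k$ also has no fixed point in $K$, then
\begin{equation}\label{e2}
\rho(f^k,y)=k\,\rho(f,y)\quad\text{for all } y\in\Fix(f).
\end{equation}
A Nielsen class $P$ is a \emph{pole} of $f$ relative to $K$ if its rotation number $\rho(f,P)$ is not zero. This means that the corresponding lifts have no fixed point at infinity.

\begin{lemma}\label{hom}
Let $G$ act on $S^2$ preserving $K$, and let $f\in G$ be central, with no fixed point in $K$. Let $P$ be a pole of $f$, and let $G_P$ be its stabilizer, which has finite index in $G$ and contains $f$. If $G$ is amenable, or if $\rho(f,P)$ is irrational, then there is a homomorphism $G_P\to\R/\Z$ which sends $f$ to $\rho(f,P)$.
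\end{lemma}

\begin{proof}
Let $\tilde f$ be a lift corresponding to $P$. It commutes with no nontrivial covering translation $t$. Otherwise it would fix the attracting fixed point of $t$, or the unique fixed point if $t$ is parabolic.

Let $g\in G_P$ and let $\tilde g$ be a lift of $g$. The lift $\tilde g\tilde f\tilde g^{-1}$ of $f$ also corresponds to $P$, so it is conjugate to $\tilde f$ by a covering translation. Hence $g$ has a lift which commutes with $\tilde f$, and by the first paragraph it has only one. These lifts define an action of $G_P$ on the circle at infinity, in which $f$ acts as $\tilde f$.

This action preserves a probability measure. That is clear if $G$ is amenable. If $\rho(f,P)$ is irrational, it holds because $\tilde f$ is uniquely ergodic on the circle and commutes with the action. On a group of circle homeomorphisms which preserves a probability measure, the rotation number is a homomorphism.
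\end{proof}

To find poles we need two classical results. For the first see \cite{cl} and \cite[Theorem 3.1]{mn}.

\begin{prop}\label{CL}{\rm\textbf{(Cartwright--Littlewood)}}
Let a homeomorphism of $S^2$ preserve a continuum $K$ and a component $V$ of $S^2-K$, and suppose it has no fixed point in $K$. Then each fixed prime end of $V$ is an attracting or a repelling fixed point of the induced homeomorphism of the closed disk.
\end{prop}

\begin{prop}\label{Ni}{\rm\textbf{(Nielsen \cite{ni})}}
Let $F$ be a homeomorphism of a closed oriented surface of genus at least two. Every Nielsen class of $F$ has index at most $1$. The index is at most $0$ if the corresponding lifts of $F$ have a fixed point on the circle at infinity.
\end{prop}

\section{The main lemma}

\begin{ml}
Let $f$ be a homeomorphism of $S^2$, and let $K$ be a nonempty compact invariant set in which $f$ has no fixed point. Suppose that $K$ is a continuum, or that $K$ is a Cantor set and is the support of an $f$-invariant probability measure $\mu$. Then $f$ has at least two poles relative to $K$.
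\end{ml}

\begin{proof}
Suppose first that $K$ is a continuum. The Nielsen classes are the nonempty sets $\Fix(f)\cap V$, where $V$ is a component of $S^2-K$. By Proposition \ref{CL}, such a $V$ has a finite number $m$ of fixed prime ends. Double the prime end compactification of $V$, together with the map. On the resulting sphere each fixed prime end is a sink or a source, and so has index $1$. The Lefschetz formula gives
\begin{equation}\label{e3}
2\ind(f,V)+m=2 .
\end{equation}
Thus poles have index $1$, and the other classes have index at most $0$. The indices add up to $2$, so there are at least two poles.

From now on $K$ is a Cantor set and $W=S^2-K$. Consider finitely many disjoint closed disks, at least three in number, which all meet $K$ and whose interiors cover $K$. We call the complement of these interiors a \emph{core}, and we call the disks its \emph{holes}. Every compact subset of $W$ lies in the interior of a core with arbitrarily small holes.

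Fix a core $W_0$ whose holes $D_1,\dots,D_s$ satisfy
\begin{equation}\label{e4}
f(D_i)\cap D_i=\emptyset .
\end{equation}
In particular $\Fix(f)$ lies in the interior of $W_0$. The curves $\partial D_i$ are essential and pairwise nonisotopic in $W$. After changing the metric by an isotopy, we may assume that they are geodesics. We write $\Lambda(H)$ for the limit set of a group $H$ of covering translations.

\medskip

\noindent\emph{Step 1. A fixed point at infinity is detected by a finitely generated subgroup.}

Let $P$ be a Nielsen class which is not a pole. Choose $y\in P$, a point $\tilde y$ over it, and the lift $\tilde f$ which fixes $\tilde y$. Use $\tilde y$ to identify the covering group with $\pi_1(W,y)$. We claim that there is a finitely generated subgroup $H_P\subset\pi_1(W,y)$ with one of the following properties:
\begin{itemize}
\item[(i)] $\tilde f$ fixes a point of $\Lambda(H_P)$;
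\item[(ii)] some closed arc $I$ of the circle at infinity, with endpoints in $\Lambda(H_P)$, satisfies $\tilde f(I)\subset I$ or $I\subset\tilde f(I)$.
\end{itemize}
Let $\xi$ be a fixed point of $\tilde f$ at infinity, and let $r$ be the geodesic ray from $\tilde y$ to $\xi$. The lifts of the curves $\partial D_i$ form a locally finite family of disjoint geodesics.

Suppose $r$ crosses infinitely many of them, say $\ell_1,\ell_2,\dots$. Let $I_n$ be the arc cut off by $\ell_n$ which contains $\xi$ in its interior. The arcs $I_n$ shrink to $\xi$, and hence so do the arcs $\tilde f(I_n)$. By \eqref{e4} the lines $\ell_n$ and $\tilde f(\ell_n)$ are disjoint, so their pairs of endpoints do not cross. For large $n$ the arcs $I_n$ and $\tilde f(I_n)$ have a common interior point and do not cover the circle. Therefore one contains the other. This is (ii), with $H_P$ the cyclic stabilizer of $\ell_n$.

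Otherwise a subray of $r$ lies in a single lift $R$ of $W_0$ or of some $D_i-K$. If $R$ is a lift of $W_0$, its stabilizer is finitely generated and acts cocompactly on $R$, so (i) holds. If $R$ is a lift of $D_i-K$, then $\tilde f(R)$ is disjoint from $R$ by \eqref{e4}. So $R$ and $\tilde f(R)$ lie on opposite sides of one boundary geodesic $\ell$ of $R$. The point $\xi$ is in the closure of both, and hence it is an endpoint of $\ell$. Again (i) holds, with $H_P$ the stabilizer of $\ell$. This proves the claim.

Now choose a core $W_1$ which contains $W_0$ and contains loops representing generators of all the groups $H_P$. We also require that Nielsen equivalent fixed points be equivalent by means of a path and a homotopy inside $W_1$. This is possible because $\Fix(f)$ is compact and nearby fixed points are equivalent by short paths and small homotopies. Finally, choose a core $W_2$ which contains $W_1\cup f(W_1)$ in its interior, and denote its holes by $\Delta_1,\dots,\Delta_u$.

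\medskip

\noindent\emph{Step 2. There are a closed oriented surface $\Sigma\supset W_2$ and a homeomorphism $F$ of $\Sigma$ such that $F=f$ on $W_1$, $\Fix(F)=\Fix(f)$, and every component of $\Sigma-W_2$ has positive genus.}

The numbers $m_{ab}=\mu\big(\Delta_a\cap f^{-1}(\Delta_b)\big)$ satisfy
$$\sum_b m_{ab}=\sum_b m_{ba}\quad\text{for every } a,$$
and both sides are positive because $\mu$ has full support in $K$. These equations have integer coefficients. So they have a solution in nonnegative integers $n_{ab}$, with $n_{ab}>0$ exactly when $m_{ab}>0$. Each set $K\cap\Delta_a\cap f^{-1}(\Delta_b)$ is open in $K$, and so it is infinite if it is nonempty. Choose $n_{ab}$ distinct points in it, and let $T$ be the set of all chosen points. Every hole $\Delta_a$ contains the same positive number of points of $T$ and of $f(T)$. Hence there is a permutation $\tau$ of $T$ such that $f(x)$ and $\tau(x)$ always lie in the same hole of $W_2$.

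Take small disjoint closed disks $B_x$ around the points $x\in T$. By the Schoenflies theorem there is a homeomorphism $h$, supported in the interiors of the holes $\Delta_a$, such that $h(f(B_x))=B_{\tau(x)}$ for all $x\in T$. We have $hf=f$ on $W_1$. No hole $\Delta_a$ meets $f(\partial D_i)$, so $h$ preserves each disk $f(D_i)$. By \eqref{e4}, the map $hf$ moves every $D_i$ off itself. In particular $\Fix(hf)=\Fix(f)$, and $\tau$ fixes no point of $T$.

Replace each disk $B_x$ by a torus with one hole, and call the resulting surface $\Sigma$. Extend $hf$ to a homeomorphism $F$ of $\Sigma$ which sends the torus at $x$ to the torus at $\tau(x)$. Then $\Sigma$ and $F$ have the required properties.

\medskip

\noindent\emph{Step 3. Comparison of $f$ and $F$.}

Let $P$, $y$ and $\tilde f$ be as in Step 1. Give $\Sigma$ a hyperbolic metric. Choose a point over $y$ in its universal cover, use it to identify the covering group with $\pi_1(\Sigma,y)$, and let $\widetilde F$ be the lift of $F$ which fixes it. We show that $\widetilde F$ has a fixed point at infinity.

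The group $\pi_1(W_2,y)$ embeds both in $\pi_1(W,y)$ and in $\pi_1(\Sigma,y)$, each time as a finitely generated Fuchsian group without parabolic elements. Both limit sets are therefore equivariantly identified with the space of ends of the universal cover of $W_2$. The identification respects the circular order, since that order is determined by the oriented surface $W_2$.

The maps $f$ and $F$ induce the same homomorphism
$$\phi:\pi_1(W_1,y)\to\pi_1(W_2,y).$$
For $1\neq t\in\pi_1(W_1,y)$, both $\tilde f$ and $\widetilde F$ send the attracting point of $t$ to that of $\phi(t)$. By continuity, $\tilde f$ and $\widetilde F$ agree on $\Lambda(\pi_1(W_1,y))$ under our identification. This set contains $\Lambda(H_P)$.

In case (i) it follows at once that $\widetilde F$ fixes a point at infinity. In case (ii), the inclusion between $I$ and its image depends only on the circular positions of their endpoints. So $\widetilde F$ or $\widetilde F^{-1}$ maps a closed arc into itself, and again there is a fixed point at infinity.

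Now suppose that $f$ has at most one pole. By the choice of $W_1$, each Nielsen class of $F$ is a union of Nielsen classes of $f$. Therefore all classes of $F$, with at most one exception, contain a class of $f$ which is not a pole. By Proposition \ref{Ni} these classes have index at most $0$, and the exceptional one has index at most $1$. So the total index of $F$ is at most $1$. But $\Fix(F)=\Fix(f)$, and the two maps agree near this set, so the total index is $2$. This contradiction proves the lemma.
\end{proof}

\begin{remark}
The hypothesis on $\mu$ holds whenever $K$ is a minimal set of a countable group $G=\{g_1,g_2,\dots\}$ in which $f$ is central. Indeed, let $\nu$ be any $f$-invariant probability measure on $K$. Then $\sum_i2^{-i}(g_i)_*\nu$ is $f$-invariant, and its support is $G$-invariant, hence equal to $K$.
\end{remark}

\section{Proofs of Theorems \ref{main} and \ref{dist}}

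We begin with Theorem \ref{dist}, which is used in the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{dist}]
Let $K$ be a minimal set. We first show that $c$ has a periodic point in $K$. Suppose not, and apply Proposition \ref{red} to each power $c^k$, $k\geq1$.

If some $c^k$ is in case (A), we replace $K$ by one of its components, $G$ by the stabilizer of that component, and $c$ by $c^k$. The new $c$ is distorted in the new $G$ by Proposition \ref{alg}(1).

Otherwise all powers are in case (B). The component $W$ is the same for all of them, since it contains $\Fix(c)$. We then replace $S^2$ by $\widehat W$ and $K$ by $E$. As $c$ has no periodic point in $E$, this set is a Cantor set.

In both cases the Main Lemma now applies to $K$ and to every power $c^k$.

For every $k$, the function $\rho(c^k,\cdot)$ takes only rational values. Indeed, by Lemma \ref{hom}, an irrational value would give a homomorphism from a subgroup of finite index to $\R/\Z$ which sends $c^k$ to an element of infinite order. This is excluded by Proposition \ref{alg}(1). Since $\rho(c^k,\cdot)$ takes finitely many values, \eqref{e2} gives an integer $k_1\geq1$ and a multiple $k_2$ of $k_1$ such that
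$$\rho(c^{k_1},\cdot)=0\ \text{ on }\Fix(c),\qquad \rho(c^{k_2},\cdot)=0\ \text{ on }\Fix(c^{k_1}).$$

Let $X_i$ be the union of the poles of $c^{k_i}$. It is compact, it is $G$-invariant by \eqref{e1}, and it is nonempty by the Main Lemma. By construction,
$$X_1\subset\Fix(c^{k_1})-\Fix(c),\qquad X_2\subset\Fix(c^{k_2})-\Fix(c^{k_1}).$$
So these sets are disjoint. The least period in $X_1$ is a divisor of $k_1$ greater than $1$, while the least period in $X_2$ does not divide $k_1$. This contradicts Proposition \ref{per}.

We return to the original action, where we now know that every minimal set contains a periodic point of $c$. The sets $\Fix(c^k)$ are $G$-invariant, so all points of a given minimal set have the same period. Distinct minimal sets are disjoint. By Proposition \ref{per}, all periods greater than $1$ which occur are equal to one integer $p$, and if such a period occurs then $c$ is the identity on at most two minimal sets. If none occurs, we take $p=1$.
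\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $c$ as a product of commutators, and replace $G$ by the subgroup generated by their entries. Thus we may assume that $G$ is finitely generated. Then $c$ is distorted, by Proposition \ref{alg}(2). In case (1) we put $f=c$ and extend the action to $S^2=\R^2\cup\{\infty\}$. In case (2) we put $f=c^2$.

Every nonempty compact invariant set contains a minimal set $K$. Suppose that $f$ has no fixed point in $K$. By Theorem \ref{dist}, the points of $K$ are periodic for $f$, with a common period greater than $1$. It follows that
\begin{itemize}
\item[$(*)$] $\Fix(f)$ does not contain three disjoint nonempty compact sets, each invariant under a subgroup of finite index of $G$.
\end{itemize}
Otherwise these three sets and $K$ would contradict Proposition \ref{per}, applied to their common stabilizer, which has finite index and contains $f$.

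We claim that $\Fix(f)$ is the disjoint union of two nonempty sets $P$ and $P'$, permuted by $G$, and that the stabilizer $G_0$ of $P$ has a homomorphism $\theta:G_0\to\R/\Z$ with $\theta(f)\neq0$. We go through the cases of Proposition \ref{red}.

In case (A), property $(*)$ shows that $\Fix(f)$ meets exactly two components $V,V'$ of $S^2-K$. Put $P=\Fix(f)\cap V$ and $P'=\Fix(f)\cap V'$. The group $G_0$ preserves the continuum $C=C(V,V')$. Each of $P$ and $P'$ lies in a single Nielsen class relative to $C$, and by the Main Lemma there are at least two poles relative to $C$. So these poles are $P$ and $P'$. Lemma \ref{hom}, applied to $G_0$ and $C$, gives $\theta$.

In case (B) we work on $\widehat W$, where $f$ has the same fixed point set. The set $E$ has at least three points, because $[G,G]$ acts trivially on any invariant set with one or two points. By $(*)$ there are at most two Nielsen classes relative to $E$. In view of Lemma \ref{hom}, it is enough to find two poles. If $E$ is a Cantor set, the Main Lemma provides them.

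If $E$ is finite, then $G$ maps to the mapping class group of $(\widehat W,E)$. The image of $f$ is distorted, so it has finite order \cite{flm}. Thus $f$ is isotopic relative to $E$ to a nontrivial periodic homeomorphism $\sigma$, which is an isometry of a hyperbolic metric of finite area on $W$. Being conjugate to a rotation, $\sigma$ has two fixed points, and neither lies in $E$. They give two elliptic lifts of $\sigma$ which are not conjugate by a covering translation. The corresponding lifts of $f$ have the same actions at infinity as these two. So they have no fixed point at infinity, and by Brouwer's theorem they have fixed points in the open disk. They define two distinct poles. The claim is proved.

In case (1), the point $\infty$ is fixed by $G$ and belongs to $P$ or to $P'$. Hence $G_0=G$, and $\theta(f)=0$ because $f\in[G,G]$. In case (2), Proposition \ref{alg}(3) gives $f\in[G_0,G_0]$, so again $\theta(f)=0$. Both conclusions contradict the claim, and the theorem follows.
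\end{proof}

It remains to deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{nil}]
Suppose $G$ is not abelian. The last nontrivial term of its lower central series contains a central element $c\neq\mathrm{Id}$ which lies in $[G,G]$. In the plane, Theorem \ref{main}(1) says that $c$ fixes all minimal sets pointwise, contrary to the hypothesis.

On the sphere, Theorem \ref{main}(2) gives $c^2=\mathrm{Id}$. So $c$ is conjugate to a half turn, and has exactly two fixed points $y,y'$. The subgroup $G_0$ which fixes both has index at most two. Every minimal set of $G$ is a union of minimal sets of $G_0$. Therefore the action of $G_0$ on the plane $S^2-\{y\}$ satisfies the hypothesis of the corollary, and $G_0$ is abelian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
If $G$ has class two, then $[G,G]$ is central and Theorem \ref{main}(1) applies.

Let $K$ be connected, and suppose that the group $G|_K$ is not abelian. Choose $c\in[G,G]$ whose restriction to $K$ is nontrivial and central in $G|_K$. By minimality, $c$ has no fixed point in $K$. The amenable group $G$ preserves a probability measure with support $K$, so $K$ lies in the chain recurrent set of $c$. We now use \cite[Theorem D]{kp}: if a fixed point free invariant continuum of a homeomorphism of $S^2$ lies in the chain recurrent set, then its complement has exactly two invariant components, each of index $1$. In particular, the component $V$ of $S^2-K$ which contains $\infty$ has index $1$. By \eqref{e3}, $c$ fixes no prime end of $V$. But $G$ acts on the circle of prime ends of $V$, and the rotation number is a homomorphism on $G$ by amenability. It therefore vanishes on $c$, a contradiction.
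\end{proof}

\begin{proof}[Proof of Corollary \ref{lat}]
The group $\Gamma$ contains a Heisenberg group $H$, generated by powers of two elementary matrices. Let $c$ be their commutator. A distal action on a compact space is a union of minimal sets, so $X$ is a union of minimal sets of $H$. By Theorem \ref{main}(2), the element $c^2$, which has infinite order, acts trivially on $X$. By the Margulis normal subgroup theorem, the kernel of the action on $X$ has finite index in $\Gamma$.
\end{proof}

\end{document}
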